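\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}[subsection]

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf The $T\oplus T$-recurrence problem:\\[4pt]
A short solution by dyadic rotations}
\end{center}
\begin{center}
Claude\\
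Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Grivaux, L\'opez-Mart\'inez and Peris:
for each $N\in\NN$, every separable infinite-dimensional Banach space carries
an operator whose $N$-fold direct sum has only recurrent vectors, while its
$(N+1)$-fold direct sum is not recurrent. The proof uses the plane rotations of
angles $2\pi/2^k$, covers real and complex spaces simultaneously, and needs only
textbook Banach space theory. On $c_0$ the operator is {\em power-bounded},
which answers in the negative a question of Costakis, Manoussos and Parissis
about {\em rigidity}. We also remove the separability assumption.
\end{abstract}

\section{Introduction}

Throughout this note $X$ is a Banach space over $\KK=\RR$ or $\CC$, its dual is
$X^*$, and $\Lc(X)$ is the algebra of bounded linear operators on $X$. A vector
$x\in X$ is {\em recurrent} for $T\in\Lc(X)$ when
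\[
\liminf_{n\to\infty}\|T^nx-x\|=0.
\]
These vectors form the set $\Rec(T)$, and $T$ is called {\em recurrent} when
this set is dense. The operator is {\em rigid} (resp.\ {\em quasi-rigid}) when a
single increasing sequence of integers $(n_k)_{k\in\NN}$ satisfies
$T^{n_k}x\to x$ for all $x$ in $X$ (resp.\ in a dense subset of $X$). We write
$T_{(N)}=T\oplus\cdots\oplus T$ for the $N$-fold direct sum, acting on $X^N$.
Clearly all the direct sums of a quasi-rigid operator are recurrent.

In 2014 Costakis, Manoussos and Parissis raised the two questions below
\cite[Questions~9.6 and~9.5]{CMP}. For the second one we follow the formulation
of \cite{BGJ}.

\begin{question}[\textbf{The $T\oplus T$-recurrence problem}]\label{Q:sum}
Does the recurrence of $T$ force that of $T\oplus T$?
\end{question}

\begin{question}[\textbf{The power-bounded rigidity problem}]\label{Q:rigid}
Suppose that $X$ is separable, that $T\in\Lc(X)$ is recurrent and that
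$\sup_n\|T^n\|<\infty$. Must $T$ be rigid?
\end{question}

Grivaux, L\'opez-Mart\'inez and Peris \cite[Theorem~3.2]{GLP} gave a strong
negative answer to Question~\ref{Q:sum}:
\begin{enumerate}[--]
\item {\em On every separable infinite-dimensional Banach space, and for every
$N$, it can happen that all vectors are recurrent for $T_{(N)}$ although
$T_{(N+1)}$ is not recurrent.}
\end{enumerate}
Their proof adapts the operators with {\em wild dynamics} of Aug\'e \cite{Auge}.
Saavedra and Stadlbauer \cite[Section~3]{SS} independently answered
Question~\ref{Q:sum} on complex spaces through Tapia's variant of those
operators, and L\'opez-Mart\'inez and Menet \cite{LM} used another variant to
show that $\Rec(T)$ need not be dense lineable. The operators of these last two
works have non-recurrent vectors, so they do not give the full statement above.
All these constructions perturb a diagonal operator whose entries are roots of
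unity of very rapidly growing orders, and they control the diagonal part and the
perturbation separately.

Our purpose is to prove the full theorem of \cite{GLP} more simply. The operator
$T$ will act on a uniformly bounded sequence of planar coordinates
$P_k:X\to\KK^2$ by turning the $k$-th one through the angle $2\pi/2^k$. Two
observations then give the result:
\begin{enumerate}[--]
\item at time $2^j$ the first $j$ coordinates are back in place and the $l$-th
of the remaining ones has turned by only $2\pi/2^l$, so $x$ almost returns
whenever $P_{j+1}x,P_{j+2}x,\dots$ begins with a long run of small terms;
\item at every time $n\geq1$ some coordinate has been multiplied by $-1$.
\end{enumerate}
We keep from \cite{Auge} the use of rotations along a biorthogonal sequence,
coupled to finitely many fixed coordinates. We keep from \cite{GLP} the idea of
running through the unit sphere of an $(N+1)$-dimensional space of functionals,
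one of which annihilates any $N$ given vectors. Remark~\ref{Rem:compare}
explains what is different.

As for Question~\ref{Q:rigid}, the answer is affirmative for unitary operators
\cite[Section~9]{CMP}. Recently Beltr\'an-Meneu, Galindo and Jord\'a \cite{BGJ}
obtained an affirmative answer for a class of multipliers on commutative Banach
algebras, and a counterexample to the non-separable analogue. Our operator gives
a separable counterexample with almost no further work.

Section~\ref{Sec:main} contains the whole proof of the theorem of \cite{GLP}. In
Section~\ref{Sec:more} we answer Question~\ref{Q:rigid} and treat non-separable
spaces, and Section~\ref{Sec:open} records a remaining problem.

\section{Construction of recurrent but not quasi-rigid operators}\label{Sec:main}

The result to be proved is the following.

\begin{theorem}[\textbf{\cite[Theorem~3.2]{GLP}}]\label{The:main}
Let $X$ be a real or complex separable infinite-dimensional Banach space and let
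$N\in\NN$. Then some $T\in\Lc(X)$ satisfies
\[
\Rec(T_{(N)})=X^N,\qquad\text{while } T_{(N+1)} \text{ is not recurrent.}
\]
\end{theorem}

\subsection{Prerequisites}

Sequences $(e_k)\subset X$ and $(e_k^*)\subset X^*$ are {\em biorthogonal} if
$e_k^*(e_l)=\delta_{k,l}$. The hypotheses on $X$ enter only through the next
standard fact. It rests on Mazur's theorem that {\em every infinite-dimensional
Banach space contains a basic sequence} (see \cite[Theorem~1.a.5]{LT}).

\begin{fact}\label{Fact:system}
There are bounded biorthogonal sequences $(e_k)_{k\in\NN}\subset X$ and
$(e_k^*)_{k\in\NN}\subset X^*$ such that $e_k^*(x)\to0$ for every $x\in X$.
\end{fact}
\begin{proof}
Take a normalized basic sequence $(e_k)$. Its coefficient functionals have norm
at most twice the basis constant, so by the Hahn--Banach theorem they extend to
a bounded sequence $(f_k^*)\subset X^*$. As $X$ is separable, we may pass to a
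subsequence of the pairs $(e_k,f_k^*)$ and assume that $(f_k^*)$ has a weak$^*$
limit $f^*$. This limit vanishes at every $e_l$, so we can take
$e_k^*:=f_k^*-f^*$.
\end{proof}

Set aside the first $N+1$ pairs and call them $(u_i,u_i^*)$, $1\leq i\leq N+1$.
The remaining pairs are renumbered as $(e_k,e_k^*)_{k\in\NN}$.

\subsection{The sequence $(w_k^*)_{k\in\NN}$ and the maps $P_k$ and $J_k$}

Consider the compact set
\[
S:=\Big\{\sum_{i=1}^{N+1}\alpha_iu_i^* \ :\ \max_i|\alpha_i|=1\Big\}\subset X^*.
\]
Let $(v_m^*)_{m\geq0}$ list a countable dense subset of $S$, each element
appearing infinitely often. We repeat its terms on longer and longer intervals:
\[
w_k^*:=v_m^*\qquad\text{for } m^2<k\leq(m+1)^2.
\]
Give $\KK^2$ its Euclidean norm $|\cdot|$, and define $P_k:X\to\KK^2$ and
$J_k:\KK^2\to X$ by
\[
P_kx:=\big(e_{2k-1}^*(x)+w_k^*(x),\ e_{2k}^*(x)\big),
\qquad J_k(s,t):=se_{2k-1}+te_{2k}.
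\]
All these maps have norm at most some constant $C\geq1$. Since the elements of
$S$ vanish at every $e_l$, we have
\begin{equation}\label{eq:PJ}
P_kJ_l=\delta_{k,l}\,I\qquad\text{for all } k,l\in\NN.
\end{equation}

\subsection{The operator $T$}

Let $R_k$ be the $2\times2$ rotation matrix of angle $2\pi/2^k$. For either
field it is an isometry of $\KK^2$, and
\begin{equation}\label{eq:angle}
\|R_k^n-I\|=2\,|\sin(\pi n/2^k)|\leq 2\pi n/2^k.
\end{equation}
Hence the following series converges absolutely in $\Lc(X)$:
\[
T:=I+\sum_{k=1}^{\infty}J_k(R_k-I)P_k.
\]
By \eqref{eq:PJ} we have $P_kT=R_kP_k$. Iterating this equality, and then
inserting it in $T^n-I=(T-I)(I+T+\cdots+T^{n-1})$, we obtain for all $n\geq1$
\begin{equation}\label{eq:powers}
P_kT^n=R_k^nP_k\qquad\text{and}\qquad
T^n-I=\sum_{k=1}^{\infty}J_k(R_k^n-I)P_k.
\end{equation}

\begin{proposition}\label{Pro:rec}
Every vector of $X^N$ is recurrent for $T_{(N)}$.
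\end{proposition}
\begin{proof}
Since $R_k^{2^j}=I$ for $k\leq j$, formulas \eqref{eq:angle} and
\eqref{eq:powers} give
\begin{equation}\label{eq:estimate}
\|T^{2^j}x-x\|\leq2\pi C\sum_{l=1}^{\infty}2^{-l}\,|P_{j+l}x|
\qquad\text{for all } x\in X \text{ and } j\geq0.
\end{equation}
Let $x_1,\dots,x_N\in X$. A system of $N$ homogeneous linear equations in $N+1$
unknowns has a non-zero solution, so some $v^*\in S$ vanishes at every $x_i$.
Choose $m_1<m_2<\cdots$ with $v_{m_r}^*\to v^*$ and put $j_r:=m_r^2$. For fixed
$l\geq1$ we have $w_{j_r+l}^*=v_{m_r}^*$ as soon as $m_r\geq l$. Since
$v_{m_r}^*(x_i)\to0$ and $e_k^*(x_i)\to0$, it follows that
\[
\lim_{r\to\infty}P_{j_r+l}x_i=0\qquad\text{for all } l\geq1
\text{ and } 1\leq i\leq N.
\]
As $|P_kx_i|\leq C\|x_i\|$ for all $k$, dominated convergence in
\eqref{eq:estimate} shows that $T^{2^{j_r}}x_i\to x_i$ for every $i$.
\end{proof}

\begin{proposition}\label{Pro:nonrec}
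No vector $(x_1,\dots,x_{N+1})$ with $\max_i\|x_i-u_i\|<\frac1{2C}$ is recurrent
for $T_{(N+1)}$.
\end{proposition}
\begin{proof}
Any $n\geq1$ is an odd multiple of $2^{k-1}$ for some $k\geq1$, and then
$R_k^n=-I$. Since $w_k^*\in S$, there is an index $i$ with
$|P_ku_i|=|w_k^*(u_i)|=1$, and so $|P_kx_i|>\frac12$. By \eqref{eq:powers},
\[
C\,\|T^nx_i-x_i\|\geq|P_kT^nx_i-P_kx_i|=2\,|P_kx_i|>1.
\]
Thus $\max_i\|T^nx_i-x_i\|>1/C$ for every $n\geq1$.
\end{proof}

The set $\Rec(T_{(N+1)})$ therefore misses a non-empty open set, and the proof
of Theorem~\ref{The:main} is complete for both scalar fields.

\begin{remark}[\textbf{Comparison with the earlier constructions}]\label{Rem:compare}
The complex operator of \cite{GLP} has diagonal entries
$\lambda_k=e^{2\pi i/m_k}$ with $m_k/m_{k-1}\to\infty$, and the counterparts of
our maps $P_k$ are the functionals
\[
e_k^*+\frac{w_k^*}{m_{k-1}(\lambda_k-1)}.
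\]
Expressions of this form appear in a computation in \cite[Section~3]{SS}. Their
norms grow like $m_k/m_{k-1}$, so the two arguments above do not apply to them.
The rapid growth serves to make a single $w_k^*$ matter at each return time. We
get that effect by {\em repeating} each functional, which allows us to take
$m_k=2^k$ and to keep the maps $P_k$ bounded. In consequence:
\begin{enumerate}[--]
\item the rigidity lemma for the diagonal part and the three-part splitting of
the perturbation are replaced by the single estimate \eqref{eq:estimate};
\item the lower bounds for geometric sums are replaced by the identity
$R_k^n=-I$;
\item nothing is extended by density, so the biorthogonal sequence need not span
a dense subspace and the Ovsepian--Pe\l czy\'nski theorem is not needed;
\item the real case, for which \cite{GLP} refers to the rotation blocks of
\cite[Section~3.2]{Auge}, requires no separate argument.
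\end{enumerate}
\end{remark}

\section{Power-bounded operators and non-separable spaces}\label{Sec:more}

We now draw two further conclusions from the same construction.

\subsection{A recurrent isometry which is not rigid}

The case $N=1$ of the next result answers Question~\ref{Q:rigid} in the
negative.

\begin{theorem}\label{The:c0}
Let $X$ be the real or complex space $c_0$ and let $N\in\NN$. The operator $T$
of Theorem~\ref{The:main} can be chosen to be a surjective isometry for an
equivalent norm. In particular, $T$ is power-bounded and recurrent, but not
rigid.
\end{theorem}
\begin{proof}
Carry out the construction with the unit vectors and coordinate functionals of
$c_0$, which satisfy Fact~\ref{Fact:system}, and set
\[
\|x\|':=\max\Big\{\max_{1\leq i\leq N+1}|u_i^*(x)|,\ \sup_{k\in\NN}|P_kx|\Big\}.
\]
Then $\|x\|'\leq C\|x\|_\infty$. Conversely $|w_k^*(x)|\leq(N+1)\|x\|'$, so the
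definition of $P_k$ gives $\|x\|_\infty\leq(N+2)\|x\|'$. Hence $\|\cdot\|'$ is
an equivalent norm. The operator $T$ preserves it, because
$u_i^*(Tx)=u_i^*(x)$ and $|P_kTx|=|R_kP_kx|=|P_kx|$. The range of $T$ is
therefore closed, so it contains $\Rec(T)=X$. Finally, $T$ is not rigid because
$T_{(N+1)}$ is not recurrent.
\end{proof}

\subsection{Removing separability}

Here we use the Josefson--Nissenzweig theorem (see \cite[Chapter~XII]{Diestel}):
{\em the dual of every infinite-dimensional Banach space contains a
weak$^*$-null sequence of unit vectors}. Biorthogonal refinements of it are
known (see \cite{CGJ}); we include the routine extraction that we need.

\begin{theorem}
Theorem~\ref{The:main} holds for every real or complex infinite-dimensional
Banach space.
\end{theorem}
\begin{proof}
Only Fact~\ref{Fact:system} has to be proved again. Let $(g_n^*)\subset X^*$ be
normalized and weak$^*$-null. If $F\subset X^*$ is a finite-dimensional
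subspace, then $\dist(g_n^*,F)>\frac13$ for all large $n$. Otherwise, along a
subsequence, there would be $h_n^*\in F$ with $\|h_n^*-g_n^*\|\leq\frac13$ and
converging in norm to some $h^*$. Then $\|h^*\|\geq\frac23$, whereas the
weak$^*$ convergence $h_n^*-g_n^*\to h^*$ gives $\|h^*\|\leq\frac13$.

Suppose that biorthogonal pairs $(e_i,e_i^*)_{i<k}$ have been chosen, and let
$F:=\lspan\{e_i^*:i<k\}$. Take $n_k\geq k$ so large that
$\dist(g_{n_k}^*,F)>\frac13$ and that
\[
e_k^*:=g_{n_k}^*-\sum_{i<k}g_{n_k}^*(e_i)\,e_i^*
\qquad\text{satisfies}\qquad \|e_k^*-g_{n_k}^*\|<\tfrac1k.
\]
Then $e_k^*(e_i)=0$ for $i<k$. By the Hahn--Banach theorem, the restriction of
$e_k^*$ to $Y:=\bigcap_{i<k}\ker e_i^*$ has norm $\dist(e_k^*,F)>\frac13$, so
there is $e_k\in Y$ with $e_k^*(e_k)=1$ and $\|e_k\|\leq3$. The resulting
sequences are bounded and biorthogonal, and $(e_k^*)$ is weak$^*$-null.
\end{proof}

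\section{An open problem}\label{Sec:open}

The proof of Theorem~\ref{The:c0} depends on the norm of $c_0$ being a supremum
of coordinates. We do not know whether this can be avoided:

\begin{problem}
Suppose that a separable Banach space carries a power-bounded recurrent operator
which is not rigid. Must it contain an isomorphic copy of $c_0$?
\end{problem}

\end{document}
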